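\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mmd}{\mathsf{MMD}}
\newcommand{\dissip}{\mathsf{D}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tail}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\renewcommand{\P}{\mathcal{P}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}}

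\title[Coulomb discrepancy flows on the whole space]{Confinement and global convergence of Coulomb discrepancy flows on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Wasserstein gradient flow on $\R^\d$ of the squared Maximum Mean Discrepancy (MMD) with Coulomb kernel. For $\d\ge3$ the energy does not prevent mass from escaping to infinity, and convergence to the target was known only for a class of radial data.

First, we prove a confinement theorem in every dimension $\d\ge2$. If the source and the target are supported in the ball of radius $R$, then at all times the mass outside the ball of radius $r$ is at most $C(R/r)^\gamma$. The constants $C,\gamma>0$ depend on the dimension alone; no bound on the densities or on the energy enters. A corresponding estimate holds for unbounded supports.

Second, for $\d\ge3$, we prove that the flow converges in MMD and in $L^1$, from every initial probability measure, to every bounded target satisfying a mild tail condition. The condition holds if $\mu(x)=O(|x|^{-\d})$, or if $\mu$ has a moment of order $\d(\d+1)$. Convergence in MMD extends to singular data of finite energy. For compactly supported data and a bounded target, the squared MMD decays like a power of $R^\d/t$. The time scale $R^\d$ is sharp, and exponential decay is false.

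Finally, for bounded planar targets with algebraically decaying tails, we show that every finite-energy solution converges in the Coulomb MMD itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}

Let $\d\ge2$, let $\g$ be the fundamental solution of $-\Delta$ on $\R^\d$, and let $\rho_0,\mu\in\P(\R^\d)$. This paper concerns the long-time behavior of
\begin{equation}\label{eq:PDE}
\partial_t\rho+\div(\rho v)=0,\qquad v=-\nabla\g\ast(\rho-\mu),\qquad \rho\vert_{t=0}=\rho_0.
\end{equation}
The source $\rho_t$ repels itself and is attracted by the fixed target $\mu$. The equation is the Wasserstein gradient flow of
\begin{equation}
\mmd^2(\rho,\mu):=\frac12\|\rho-\mu\|_{\dot H^{-1}}^2,
\end{equation}
and smooth solutions satisfy
\begin{equation}\label{eq:dissipation}
\frac{d}{dt}\mmd^2(\rho_t,\mu)=-\dissip(t),\qquad \dissip(t):=\int_{\R^\d}|v_t|^2\,d\rho_t.
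\end{equation}
Dynamics of this kind have been proposed for generative modeling \cite{U18,AKSG19}, where the first thing one needs to know is whether the source reaches the target.

When $\d\ge3$, there is an obstacle with no counterpart on a compact domain. A cloud of mass which has left the target can expand under its own repulsion to size $t^{1/\d}$. Its energy stays bounded, and it dissipates at the integrable rate $t^{2/\d-2}$. Thus \eqref{eq:dissipation} is compatible with a permanent loss of mass. The target pulls the cloud back only with the charge that is missing from it, and this equals the mass of the cloud. Attraction and repulsion therefore have the same size at every scale, and scaling alone cannot decide between them. We prove that attraction prevails.

\subsection{Literature review}

Without a target, solutions do spread at the rate $t^{1/\d}$, and their density is at most $1/t$; see \cite{LZ00,BLL12,SV14}.

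For a probability target, most convergence results concern compact domains. Boufad\`ene and Vialard \cite{BV25} obtained exponential convergence on closed manifolds for positive H\"older densities. On the torus, Chizat, Colombo, Colombo, and Fern\'andez-Real \cite{CCCFR26} proved weak-$*$ convergence for all bounded data, with an exponential rate when the target is bounded below. Lee and Ghosal \cite{LG26} proved uniform-in-time particle approximation for smooth positive data on the torus. Lin and Rigollet \cite{LR26} treat a large class of kernels on closed manifolds when the target is uniform.

The closest work to ours is that of Chodron de Courcel and Rosenzweig \cite{CR26}. They construct solutions of \eqref{eq:PDE} for every initial measure and every bounded target. On $\R^\d$ they prove exponential convergence for radial data, provided that the target is bounded below on a ball or annulus which is its support and contains the source. They also show that no rate can be uniform in the location of the source. In the plane, where finite energy implies tightness, they prove narrow convergence. In \cite[Section~7]{CR26} they leave open whether a fixed solution converges when $\d\ge3$, even narrowly. They also ask whether planar solutions converge in MMD, which tail quantities control a rate, whether radial confinement has a nonradial analogue, and how to treat singular targets.

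On the whole space, the growing kernels $-|x|^q$ with $0<q<2$ are studied in \cite{RSW26}, where convergence to the target is conditional on uniform-in-time bounds, and in \cite{DLRR26}, where jumps are added to the flow. Confinement for Newtonian repulsion is proved in \cite{BCY14,ST21} for attractive forces which dominate the Coulomb force at infinity. There is no such domination in \eqref{eq:PDE}.

\subsection{Our contributions}

We obtain the following results.
\begin{enumerate}
\item \textbf{Confinement.} The tails of $\rho_t$ are controlled by those of $\rho_0$ and $\mu$, uniformly in time, with constants depending only on the dimension.
\item \textbf{Global convergence for $\d\ge3$.} Under a tail condition on the target, the flow converges to it. We assume no symmetry, positivity, smallness, or relation between the supports, and we allow singular targets of finite energy.
\item \textbf{Algebraic rates.} Algebraic tails give an algebraic rate, which sets in on the sharp time scale.
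\item \textbf{Planar convergence in MMD.} For targets with algebraic tails, no energy is lost to infinity in dimension two.
\end{enumerate}

We write $B(x,r)$ for the closed ball, $B_r:=B(0,r)$, $\omega_\d:=|B_1|$, and $\sigma_\d:=\d\omega_\d$. Unless stated otherwise, $C$ denotes a constant depending only on $\d$. Fix a smooth probability density $\varphi$ supported in $B_1$, and let $\varphi_\delta:=\delta^{-\d}\varphi(\cdot/\delta)$.

\begin{mydef}\label{def:solution}
A \emph{regular solution} is the global smooth solution of \eqref{eq:PDE} with data of the form $(\rho_0\ast\varphi_\delta,\mu\ast\varphi_\delta)$. A narrowly continuous curve $\rho:[0,\infty)\to\P(\R^\d)$ is a \emph{solution} with data $(\rho_0,\mu)$ if, for some sequence $\delta_n\downarrow0$, the corresponding regular solutions $\rho^n$ converge narrowly to $\rho$ at every time. We write $\mu_n:=\mu\ast\varphi_{\delta_n}$.
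\end{mydef}

We use the following facts from \cite[Theorem~1.2 and Section~2]{CR26}. Regular solutions exist, satisfy \eqref{eq:dissipation} when their energy is finite, and obey
\begin{equation}\label{eq:Linfty}
\|\rho_t\|_{L^\infty}\le\|\mu\|_{L^\infty}+\min\{\|\rho_0\|_{L^\infty},t^{-1}\}.
\end{equation}
If $\mu\in L^\infty$, then solutions exist for every $\rho_0\in\P(\R^\d)$; they are the weak solutions constructed in that paper. If also $\rho_0\in L^\infty$, then there is only one bounded weak solution, and it is transported by the flow of its log-Lipschitz velocity.

Solutions also exist for singular targets whenever $\mmd(\rho_0,\mu)<\infty$. Indeed, mollification does not increase the energy, so \eqref{eq:dissipation} gives $W_2^2(\rho^n_s,\rho^n_t)\le|t-s|\,\mmd^2(\rho_0,\mu)$, and the Arzel\`a--Ascoli theorem applies.

We measure the tails of the data by the nonincreasing functions
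\begin{equation}\label{eq:tail}
\tail_\mu(r):=\mu(B_r^c)+\sup_{s\ge r}\Bigl(s^{\d(\d+1)}\int_{B_s^c}\mu^{\d+2}\,dx\Bigr)^{\frac1{\d+2}},
\qquad
\tail(r):=\rho_0(B_r^c)+\tail_\mu(r),
\end{equation}
with $\tail_\mu(r):=\infty$ if $\mu$ is not absolutely continuous on $B_r^c$. Each term scales like a mass. Our tail condition is
\begin{equation}\label{eq:T}
\lim_{r\to\infty}\tail_\mu(r)=0.\tag{T}
\end{equation}
It places no restriction on $\mu$ in any bounded region. Writing $\mu^{\d+2}=\mu^{\d+1}\mu$, one sees that it holds in each of the following cases:
\begin{itemize}
\item $\mu$ is compactly supported;
\item $\mu(x)=O(|x|^{-\d})$ as $|x|\to\infty$, with no moment assumption;
\item $\mu$ is bounded outside a ball and has a finite moment of order $\d(\d+1)$.
\end{itemize}

All our results rest on the first theorem.

\begin{thm}[Confinement]\label{thm:confinement}
Let $\d\ge2$. There are $\gamma\in(0,\frac12]$ and $C<\infty$, depending only on $\d$, such that every solution satisfies
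\begin{equation}\label{eq:confinement}
\sup_{t\ge0}\rho_t(B_r^c)\le C\,\M(r),\qquad \M(r):=\sup_{0<u\le1}u^\gamma\min\{1,\tail(ur)\},
\end{equation}
for all $r>0$. In particular, $\{\rho_t:t\ge0\}$ is tight whenever \eqref{eq:T} holds. If $\rho_0$ and $\mu$ are supported in $B_R$, then
\begin{equation}
\sup_{t\ge0}\rho_t(B_r^c)\le C(R/r)^\gamma.
\end{equation}
\end{thm}

\begin{thm}[Global convergence]\label{thm:convergence}
Let $\d\ge3$, and let $\mu\in\P(\R^\d)$ satisfy \eqref{eq:T}. Assume that either
\begin{enumerate}[(a)]
\item $\mu\in L^\infty(\R^\d)$ and $\rho_0\in\P(\R^\d)$ is arbitrary, or
\item $\rho_0,\mu\in\P(\R^\d)\cap\dot H^{-1}(\R^\d)$.
\end{enumerate}
Then every solution satisfies $\mmd(\rho_t,\mu)\to0$, and hence $\rho_t\rightharpoonup\mu$ narrowly, as $t\to\infty$. In case \textup{(a)}, moreover, $\|\rho_t-\mu\|_{L^q}\to0$ for every $1\le q<\infty$.
\end{thm}

\begin{thm}[Algebraic rate]\label{thm:rate}
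Let $\d\ge3$, $0<\beta\le\gamma$, and $R>0$. Suppose that $\tail(r)\le(R/r)^\beta$ for $r\ge R$, and set
\begin{equation}
\mathsf E:=\min\bigl\{\|\mu\|_{L^\infty}^{1-2/\d},\ \|\g\ast\mu\|_{L^\infty}+\mmd^2(\rho_0,\mu)\bigr\}.
\end{equation}
Then every solution satisfies
\begin{equation}\label{eq:rate}
\mmd^2(\rho_t,\mu)\le C\bigl(R^{2-\d}+\mathsf E\bigr)\Bigl(\frac{R^\d}{t}\Bigr)^{\frac{\beta}{\d+\beta}}
\qquad\text{for all }t\ge R^\d.
\end{equation}
If $\rho_0$ and $\mu$ are supported in $B_R$, one may take $\beta=\gamma$.
\end{thm}

The second expression in $\mathsf E$ admits targets such as surface measure on a compact smooth hypersurface. The first shows that an empirical measure mollified at scale $\delta$ is approached at a rate which is polynomial in $\delta^{-1}$ and $t^{-1}$ and independent of the number of samples.

Radial solutions show that the form of \eqref{eq:rate} cannot be improved much.

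\begin{prop}[Lower bounds]\label{prop:lower}
Let $\d\ge3$, let $\mu$ be uniform on $B_1$, and let $\rho_0$ be bounded and radial. There is $c_\d>0$ such that, if $r\ge4$ and $m:=\rho_0(B_r^c)>0$, then
\begin{equation}
\mmd^2(\rho_t,\mu)\ge c_\d m^2\qquad\text{for }0\le t\le\frac{\omega_\d r^\d}{2m}.
\end{equation}
\end{prop}

Taking $m=1$ shows that the time scale $R^\d$ is sharp. If $\rho_0(B_r^c)=r^{-\beta}$ for $r\ge1$, the proposition gives $\mmd^2(\rho_t,\mu)\gtrsim t^{-2\beta/(\d+\beta)}$, so the exponent in \eqref{eq:rate} is correct up to a factor of two in this tail class. If $\rho_0$ has compact support in $B_4^c$, taking $m$ of order $1/t$ gives $\mmd^2(\rho_t,\mu)\gtrsim t^{-2}$, which excludes exponential decay.

\begin{thm}[Planar convergence in MMD]\label{thm:plane}
Let $\d=2$, and let $\mu\in\P(\R^2)\cap L^\infty(\R^2)$ satisfy $\tail_\mu(r)=O(r^{-\beta})$ for some $0<\beta\le\gamma$. Let $\rho$ be a solution.
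\begin{enumerate}[(i)]
\item If $\mmd(\rho_s,\mu)<\infty$ for some $s>0$, then $\mmd(\rho_t,\mu)\to0$ and $\|\rho_t-\mu\|_{L^q}\to0$ for every $1\le q<\infty$.
\item If $\rho_0(B_r^c)=O(r^{-\beta})$, then $\mmd^2(\rho_t,\mu)=O(t^{-\beta/(4+2\beta)})$.
\end{enumerate}
\end{thm}

\begin{remark}[Scope]
Theorem~\ref{thm:convergence} answers the convergence question of \cite{CR26} under \eqref{eq:T}. It leaves open the case of bounded targets which violate \eqref{eq:T}; their tails are both heavy and irregular. The exponent $\gamma$ can be computed from the proof, but it is very small. For unbounded targets, our statements concern all limits of regularized flows. We do not claim that such a limit is unique, nor do we identify its velocity on the singular part of $\mu$.
\end{remark}

The mechanism behind Theorem~\ref{thm:confinement} is as follows. Mass which has been away from the target for a time $\tau$ has density at most about $1/\tau$. Suppose that all such mass lies in a ball $B_b$ much larger than the target. By Newton's theorem, its repulsion alone would give $\frac{d}{d\tau}|B_b|\le|B_b|/\tau$. The missing charge at the center improves this to $\kappa|B_b|/\tau$, with a dimensional constant $\kappa<1$. The volume of the ball then grows at most like $\tau^\kappa$, so the ball can hold only a mass of order $\tau^{\kappa-1}$. The rest must return.

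The difficulty is that the target may keep emitting fresh, dense mass, which pushes the older mass outward. We handle this by induction on scales. If almost all the mass permitted outside one ball reaches a much larger ball, then the field on an intermediate sphere points inward during the whole passage. Emission stops, and the preceding argument applies.

Comparing the velocity at the edge of the support with that of a full ball is an idea from \cite{BLL12}. Subtracting the leading term of the kernel in the radial velocity is familiar from vorticity confinement \cite{Mar94,ISG99}. To pass from confinement to decay of the energy, we use a scalar $\theta$ which records the volume created by the repulsion. It is related to the filling of vacuum in \cite{CCCFR26,CR26}, but it requires no lower bound on the target.

\subsection{Organization of the paper}

Section~\ref{sec:far} introduces $\theta$ and proves scale-invariant estimates away from the origin. Section~\ref{sec:confinement} contains the proof of confinement. Section~\ref{sec:convergence} proves convergence, the rate, and the lower bounds for $\d\ge3$. The plane is treated in Section~\ref{sec:plane}, and Section~\ref{sec:open} lists some remaining questions.

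\section{Far-field estimates}\label{sec:far}

Equation \eqref{eq:PDE} is invariant under the rescaling
\begin{equation}\label{eq:scaling}
\widetilde\rho(t,x)=\frac{r^\d}{m}\rho\Bigl(\frac{r^\d}{m}t,rx\Bigr),\qquad
\widetilde\mu(x)=\frac{r^\d}{m}\mu(rx)\qquad(r,m>0),
\end{equation}
which replaces $\tail(s)$ by $\tail(rs)/m$. In this section and in Section~\ref{ssec:one-scale}, $\rho$ is a rescaled regular solution, and $\rho_0,\mu$ denote its smooth data. They have the same finite mass, which need not be one.

Let $\K(x):=-\nabla\g(x)=x/(\sigma_\d|x|^\d)$, let $X_t$ be the flow of $v=\K\ast(\rho-\mu)$, and let $D_t:=\partial_t+v\cdot\nabla$. Then
\begin{equation}\label{eq:logistic}
\div v=\rho-\mu,\qquad D_t\rho=\rho(\mu-\rho).
\end{equation}

\subsection{The volume created by repulsion}

By \eqref{eq:logistic}, the source creates volume and the target removes it. The function $\theta$ below is the fraction of the volume at a point which was created after a given time.

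\begin{lemma}\label{lem:theta}
Fix $s\ge0$, and define $\theta$ for $t\ge s$ by $D_t\theta=\rho(1-\theta)$ and $\theta_s=0$. Put $z:=(t-s)\rho-\theta$ and $\nu:=\mu(1-\theta)$. Then
\begin{equation}\label{eq:theta}
\partial_t\theta+\div(\theta v)=\rho-\mu+\nu,\qquad
\partial_tz+\div(zv)=\mu\theta.
\end{equation}
Moreover,
\begin{equation}\label{eq:theta-bounds}
0\le\theta_t\le\min\{1,(t-s)\rho_t\},\qquad
\int_{\R^\d}\theta_t\,dx=\int_s^t\|\nu_{t'}\|_{L^1}\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Along a trajectory, $1-\theta=\exp(-\int_s^t\rho)$, so $0\le\theta\le1$. Adding $\theta\div v=\theta(\rho-\mu)$ to the equation for $\theta$ gives the first identity in \eqref{eq:theta}. The second follows from the first and \eqref{eq:PDE}. Since $z$ starts from zero and has a nonnegative source, $z\ge0$. Finally, integrate the first identity and use $\int(\rho-\mu)=0$.
\end{proof}

\subsection{Scale-invariant bounds}

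For the rest of this section, we assume that, for some $\eps\in(0,1]$,
\begin{equation}\label{eq:N}
\sup_{t\ge0}\rho_t(B_1^c)\le1,\qquad
\sup_{t\ge0}\int_{B_1}|y|\,d(\rho_t+\mu)(y)\le8,\qquad
\tail(1)\le\eps.
\end{equation}
Set $p:=\d+1$ and $a:=\d^{-2}$, so that $(\d-\d/p)(1-a)=\d-1$. Splitting the kernel at an optimal radius gives
\begin{equation}\label{eq:near-far}
\bigl\||\K|\ast g\bigr\|_{L^\infty}\le C\|g\|_{L^1}^{a}\|g\|_{L^p}^{1-a}.
\end{equation}
We use the local norms
\begin{equation}
[g]_x:=|x|^{\d-\d/p}\|g\|_{L^p(B(x,|x|/2))}.
\end{equation}
The term $-\rho^2$ in \eqref{eq:logistic} bounds these norms independently of how large the density is initially or inside $B_1$.

\begin{lemma}\label{lem:apriori}
Under \eqref{eq:N}, for all $t>0$ and $|x|\ge8$,
\begin{equation}
|v_t(x)|\le C\bigl(|x|^{1-\d}+t^{1/\d-1}\bigr),\qquad
[\rho_t]_x\le C\bigl(1+|x|^\d/t\bigr),\qquad
[\mu]_x\le C.
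\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ and $|x|>2$, let $\ell=\ell(t,x):=\min\{|x|-2,t^{1/\d}\}$. Since $\tail(1)\le1$,
\begin{equation}\label{eq:mu-local}
\int_{B(x,|x|/2)}\mu^{p+1}\,dy\le C|x|^{-\d p}\le C\ell^{-\d p}.
\end{equation}
H\"older's inequality gives $[\mu]_x\le C$ and $\|\mu\|_{L^p(B(x,\ell/4))}\le C\ell^{\d/p-\d}$. Fix $\bar t<\infty$ and set
\begin{equation}
Y:=1+\sup_{0<t\le\bar t,\ |x|>2}\ell^{\d-\d/p}\|\rho_t\|_{L^p(B(x,\ell/4))}.
\end{equation}
This is finite, because $\rho$ is bounded and $\ell^\d\le\bar t$. We will show that $Y\le C$.

\step{Step 1: the velocity in terms of $Y$.}
As $\rho_t$ and $\mu$ have the same mass,
\begin{equation}\label{eq:neutral}
v_t(x)=\int_{\R^\d}\bigl(\K(x-y)-\K(x)\bigr)\,d(\rho_t-\mu)(y).
\end{equation}
Let $|x|>2$. On $B_1$ the integrand is bounded by $C|y||x|^{-\d}$, so this region contributes at most $C|x|^{-\d}\le C\ell^{1-\d}$. On $B_1^c$ the measure $\rho_t+\mu$ has mass at most $2$. Hence the term $\K(x)$ contributes at most $C\ell^{1-\d}$, and so does the term $\K(x-y)$ outside $B(x,\ell/4)$. On $B(x,\ell/4)$ we use \eqref{eq:near-far}. Altogether,
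\begin{equation}\label{eq:v-Y}
|v_t(x)|\le CY^{1-a}\ell^{1-\d}\qquad(0<t\le\bar t,\ |x|>2).
\end{equation}

\step{Step 2: the density in terms of the velocity.}
Fix $0<t_*\le\bar t$ and $|x_*|>2$, and now write $\ell=\ell(t_*,x_*)$. On the cylinder $[t_*-\ell^\d/2,t_*]\times B(x_*,\ell/2)$ we have $\ell(t,x)\ge\ell/2$. Choose a smooth cutoff $0\le\zeta\le1$ which vanishes near the bottom and the side of the cylinder, equals one on $\{t_*\}\times B(x_*,\ell/4)$, and satisfies $|\partial_t\zeta|\le C\ell^{-\d}$ and $|\nabla\zeta|\le C\ell^{-1}$. By \eqref{eq:v-Y},
\begin{equation}
|D_t\zeta|\le CW,\qquad W:=Y^{1-a}\ell^{-\d}.
\end{equation}
Let $I(t):=\int\rho_t^p\zeta^{p+1}\,dx$. From \eqref{eq:logistic}, Young's inequality, \eqref{eq:mu-local}, and H\"older's inequality,
\begin{align}
I'&=(p-1)\int\zeta^{p+1}\rho^p(\mu-\rho)\,dx+(p+1)\int(\zeta\rho)^pD_t\zeta\,dx\notag\\
&\le-\int(\zeta\rho)^{p+1}\,dx+C\ell^\d W^{p+1}
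\le-C^{-1}\ell^{-\d/p}I^{1+1/p}+C\ell^\d W^{p+1}.
\end{align}
Since $I$ starts from zero, it follows that $I(t_*)\le C\ell^\d W^p$. In other words,
\[
\ell^{\d-\d/p}\|\rho_{t_*}\|_{L^p(B(x_*,\ell/4))}\le CY^{1-a}.
\]
Taking the supremum gives $Y\le1+CY^{1-a}$. Hence $Y\le C$, independently of $\bar t$.

\step{Step 3: conclusion.}
The velocity bound now follows from \eqref{eq:v-Y}. If $|x|\ge8$ and $y\in B(x,|x|/2)$, then $\ell(t,y)\ge\ell_0:=\min\{|x|/4,t^{1/\d}\}$, and therefore $\int_{B(y,\ell_0/4)}\rho_t^p\le C\ell_0^{\d-\d p}$. Covering $B(x,|x|/2)$ by $C(|x|/\ell_0)^\d$ such balls, we obtain $[\rho_t]_x\le C(|x|/\ell_0)^\d$.
\end{proof}

\subsection{The radial velocity}

Define
\begin{equation}
Q_t(x):=\sigma_\d|x|^{\d-2}x\cdot v_t(x),\qquad
P(x,y):=\frac{|x|^{\d-2}\,x\cdot(x-y)}{|x-y|^\d}.
\end{equation}
By the chain rule and \eqref{eq:neutral},
\begin{equation}\label{eq:Q}
\frac{d}{dt}\,\omega_\d|X_t|^\d=Q_t(X_t),\qquad
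Q_t(x)=\int_{\R^\d}\bigl(P(x,y)-1\bigr)\,d(\rho_t-\mu)(y).
\end{equation}
The kernel satisfies
\begin{equation}\label{eq:P}
|P(x,y)|\le\Bigl(\frac{|x|}{|x-y|}\Bigr)^{\d-1},\qquad
|P(x,y)-1|\le C\frac{|y|}{|x|}\quad\text{if }|y|\le\frac{|x|}2.
\end{equation}
The first bound, together with \eqref{eq:near-far} on $B(x,|x|/2)$, gives
\begin{equation}\label{eq:small-mass}
\int|P(x,y)-1|\,g(y)\,dy\le C(1+[g]_x)\|g\|_{L^1}^a
\qquad\text{if }g\ge0,\ \|g\|_{L^1}\le1.
\end{equation}
The next lemma is the source of the gain over free expansion.

\begin{lemma}\label{lem:kappa}
There is $\kappa=\kappa(\d)\in[0,1)$ such that, for all $x\ne0$,
\begin{equation}
\int_{B_{|x|}}\bigl(P(x,y)-1\bigr)_+\,dy=\kappa\,\omega_\d|x|^\d.
\end{equation}
\end{lemma}

\begin{proof}
By scaling and rotation, the identity holds with some constant $\kappa\ge0$. Newton's theorem gives $\K\ast\indic_{B_{|x|}}(x)=x/\d$, that is, $\int_{B_{|x|}}P(x,y)\,dy=\omega_\d|x|^\d$. If $|y|<|x|$, then $P(x,y)>0$, so $(P-1)_+<P$. Hence $\kappa<1$.
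\end{proof}

We call a trajectory \emph{inner} if it starts in $B_1$ at time zero. Let $f_t:=\rho_t\indic_{X_t(B_1)}$ be the density carried by the inner trajectories. By \eqref{eq:N}, $\|\rho_t-f_t\|_{L^1}\le\eps$.

\begin{lemma}\label{lem:inner}
There is $C_0=C_0(\d)\ge8$, at least as large as the constant in \eqref{eq:P}, such that the following statements hold under \eqref{eq:N}.
\begin{enumerate}[(i)]
\item Inner trajectories stay in $B_{C_0}$ for $t\le1$.
\item Along an inner trajectory, $\bigl|\frac{d}{dt}|X_t|^\d\bigr|\le C_0$ whenever $t\ge1$ and $|X_t|\ge8$.
\item If $t\ge1$, $|x|\ge8$, and $0\le g\le f_t\indic_{B_1^c}$, then $\int|P(x,y)-1|g(y)\,dy\le C_0\|g\|_{L^1}^a$.
\item If $t\ge1$ and $|x|\ge8$, then
\begin{equation}\label{eq:Q-f}
Q_t(x)\le\int_{B_1^c}\bigl(P(x,y)-1\bigr)f_t(y)\,dy+\frac{C_0}{|x|}+C_0|x|^\d\eps^a.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
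By Lemma~\ref{lem:apriori}, $|v_t(x)|\le Ct^{1/\d-1}$ when $|x|\ge\max\{8,t^{1/\d}\}$. Integrating from the last time at which an inner trajectory lay within this radius, we get
\begin{equation}\label{eq:reach}
|X_t|\le C\max\{1,t^{1/\d}\}.
\end{equation}
This proves (i). For $t\ge1$ it also gives $t^{1/\d-1}\le C|X_t|^{1-\d}$, so (ii) follows from the velocity bound.

Let $t\ge1$ and $|x|\ge8$. If $B(x,|x|/2)$ meets $X_t(B_1)$, then $|x|^\d\le Ct$ by \eqref{eq:reach}, and hence $[f_t]_x\le[\rho_t]_x\le C$. Otherwise $[f_t]_x=0$. Thus (iii) follows from \eqref{eq:small-mass}.

For (iv), insert into \eqref{eq:Q} the decomposition
\[
\rho_t-\mu=f_t\indic_{B_1^c}+(\rho_t-\mu)\indic_{B_1}+(\rho_t-f_t)\indic_{B_1^c}-\mu\indic_{B_1^c}.
\]
The second term contributes at most $C/|x|$, by \eqref{eq:P} and \eqref{eq:N}. Each of the last two has mass at most $\eps$ and local norm at most $C|x|^\d$, so \eqref{eq:small-mass} applies.
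\end{proof}

\section{Confinement on \texorpdfstring{$\R^\d$}{the whole space}}\label{sec:confinement}

We first show that the bound on the exterior mass improves by a fixed factor when the radius is multiplied by a large constant. Theorem~\ref{thm:confinement} then follows by iteration.

\subsection{Improvement from one scale to the next}\label{ssec:one-scale}

\begin{prop}\label{prop:one-scale}
There are $\eps\in(0,\frac12]$ and $\Lambda\ge4$, depending only on $\d$, such that \eqref{eq:N} implies
\begin{equation}
\sup_{t\ge0}\rho_t(B_\Lambda^c)\le1-\eps.
\end{equation}
\end{prop}

\begin{proof}
We choose the constants in the following order. Fix $c\in(0,\frac12)$ with $C_0c^a\le\frac1{16}$, and put
\[
\bar r:=16C_0,\qquad \kappa':=\frac{1+\kappa}2,\qquad A:=2+C_0.
\]
Choose $S\ge2$, and then define $L$ and $\eta$, so that
\begin{equation}\label{eq:constants-1}
\omega_\d AS^{\kappa'-1}\le\frac c4,\qquad
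L^\d=(C_0+2^\d A)S,\qquad
\eta=\frac{(\kappa'-\kappa)\omega_\d}{4S}.
\end{equation}
Choose an integer $N\ge1$ and a radius $R_*\ge9\bar r$ with
\begin{equation}\label{eq:constants-2}
C_0N^{-a}\le\eta,\qquad \frac{C_0(\bar r+1)}{R_*}\le\eta,
\end{equation}
and set $\Lambda:=L^NR_*$. Finally, choose $\eps>0$ with
\begin{equation}\label{eq:constants-3}
\eps\le\frac c4,\qquad 2C_0\Lambda^\d\eps^a\le\min\Bigl\{\eta,\frac1{16}\Bigr\}.
\end{equation}

Let $m(r,t):=\int_{B_r^c}f_t\,dx$. This function is continuous, and $m(1,t)\le1$. Since $\rho_t(B_\Lambda^c)\le m(\Lambda,t)+\eps$, it suffices to prove that $m(\Lambda,t)\le1-c/2$ for all $t$. Suppose instead that, at some time $t_1$,
\begin{equation}\label{eq:contradiction}
m(\Lambda,t_1)>1-c/2.
\end{equation}

\step{Step 1: a criterion for inward flow.}
We claim that, for $t\ge1$ and $\bar r\le r\le\Lambda$,
\begin{equation}\label{eq:inward}
m(3r,t)\ge1-c\quad\Longrightarrow\quad Q_t<0\ \text{ on }\partial B_r.
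\end{equation}
Let $|x|=r$. On $B_{3r}^c$ we have $P(x,\cdot)-1\le-\frac12$ by \eqref{eq:P}. The mass of $f_t$ in $B_{3r}\setminus B_1$ is at most $c$. Hence Lemma~\ref{lem:inner}(iii) and (iv) give
\[
Q_t(x)\le-\frac{1-c}2+C_0c^a+\frac{C_0}{\bar r}+C_0\Lambda^\d\eps^a\le-\frac14+\frac3{16}<0.
\]

\step{Step 2: a time interval without emission.}
By Lemma~\ref{lem:inner}(i), $m(3\bar r,t)=0$ for $t\le1$, whereas $m(3\bar r,t_1)>1-c/2$. Thus there is $t_0\in(1,t_1)$ such that
\begin{equation}\label{eq:t0}
m(3\bar r,t_0)=1-c/2,\qquad m(3\bar r,t)>1-c/2\quad\text{for }t_0<t\le t_1.
\end{equation}
We draw two consequences. The first is
\begin{equation}\label{eq:packet-mass}
m(9\bar r,t_0)<1-c.
\end{equation}
Otherwise, \eqref{eq:inward} and continuity would make the velocity point inward on $\partial B_{3\bar r}$ for a short time after $t_0$. Then $m(3\bar r,\cdot)$ could not increase during that time, contrary to \eqref{eq:t0}.

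Second, \eqref{eq:inward} and \eqref{eq:t0} show that the velocity points inward on $\partial B_{\bar r}$ throughout $[t_0,t_1]$. Apply Lemma~\ref{lem:theta} with $s=t_0$. Since $z\ge0$, on this interval
\[
\frac{d}{dt}\int_{B_{\bar r}^c}z\,dx\le\int_{B_{\bar r}^c}\mu\theta\,dx\le\eps.
\]
At time $t_0+\tau$ we have $(f-1/\tau)_+\le\rho-\theta/\tau=z/\tau$. Therefore
\begin{equation}\label{eq:dilute}
\int_{B_{\bar r}^c}\Bigl(f_{t_0+\tau}-\frac1\tau\Bigr)_+dx\le\eps\qquad\text{for }0<\tau\le t_1-t_0.
\end{equation}

\step{Step 3: a slowly expanding barrier.}
The $N$ annuli $B_{L^{j+1}R_*}\setminus B_{L^jR_*}$, $0\le j<N$, are disjoint subsets of $B_1^c$. Hence there is $R\in[R_*,\Lambda/L]$ with
\begin{equation}\label{eq:gap}
\int_{B_{LR}\setminus B_R}f_{t_0}\,dx\le\frac1N.
\end{equation}
Set $\tau_*:=\min\{SR^\d,t_1-t_0\}$, and define $b(\tau)$ for $0\le\tau\le\tau_*$ by
\begin{equation}
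b(\tau)^\d:=AR^\d\max\{1,\tau/R^\d\}^{\kappa'}.
\end{equation}
Then $R^\d\le b^\d\le ASR^\d$, and in particular $b\le LR/2\le\Lambda$. We claim that every inner trajectory with $|X_{t_0}|\le R$ satisfies
\begin{equation}\label{eq:barrier}
|X_{t_0+\tau}|<b(\tau)\qquad\text{for }0\le\tau\le\tau_*.
\end{equation}

For $\tau\le R^\d$, this follows from Lemma~\ref{lem:inner}(ii), since $A>1+C_0$. The trajectories in question form a compact family. If \eqref{eq:barrier} fails, there is therefore a first $\tau\in(R^\d,\tau_*]$ at which one of them reaches a point $x$ with $|x|=b:=b(\tau)$. Put $t:=t_0+\tau$. Comparing derivatives at the contact and using \eqref{eq:Q}, we find
\begin{equation}\label{eq:contact}
Q_t(x)\ge\kappa'\,\frac{\omega_\d b^\d}{\tau}.
\end{equation}
To bound $Q_t(x)$ from above, we split the integral in \eqref{eq:Q-f} into three regions.
\begin{itemize}[leftmargin=2em]
\item The region $B_{\bar r}\setminus B_1$ contributes at most $C_0\bar r/b$, by \eqref{eq:P}.
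\item On $B_b\setminus B_{\bar r}$, use $f_t\le1/\tau+(f_t-1/\tau)_+$. By Lemma~\ref{lem:kappa}, \eqref{eq:dilute}, and Lemma~\ref{lem:inner}(iii), this region contributes at most $\kappa\omega_\d b^\d/\tau+C_0\eps^a$.
\item Since $\tau$ is the first contact time, the mass of $f_t$ in $B_b^c$ was outside $B_R$ at time $t_0$. The part coming from $B_{LR}\setminus B_R$ contributes at most $C_0N^{-a}$, by \eqref{eq:gap} and Lemma~\ref{lem:inner}(iii). By Lemma~\ref{lem:inner}(ii), the part coming from $B_{LR}^c$ is located at points $y$ with
\[
|y|^\d\ge L^\d R^\d-C_0SR^\d=2^\d ASR^\d\ge(2b)^\d.
\]
There $P(x,y)\le1$ by \eqref{eq:P}, so its contribution is nonpositive.
\end{itemize}
Using $R_*\le b\le\Lambda$, \eqref{eq:constants-2}, and \eqref{eq:constants-3}, we obtain
\[
Q_t(x)\le\kappa\frac{\omega_\d b^\d}{\tau}+\frac{C_0(\bar r+1)}{R_*}+C_0N^{-a}+2C_0\Lambda^\d\eps^a
\le\kappa\frac{\omega_\d b^\d}{\tau}+3\eta.
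\]
But $b^\d/\tau\ge1/S$, so $(\kappa'-\kappa)\omega_\d b^\d/\tau\ge4\eta$. This contradicts \eqref{eq:contact} and proves \eqref{eq:barrier}.

\step{Step 4: conclusion.}
Let $t_*:=t_0+\tau_*$ and $b_*:=b(\tau_*)$. By \eqref{eq:barrier} and \eqref{eq:packet-mass},
\begin{equation}\label{eq:outside}
m(b_*,t_*)\le m(R,t_0)\le m(9\bar r,t_0)<1-c.
\end{equation}
If $t_*=t_1$, this contradicts \eqref{eq:contradiction}, because $b_*\le\Lambda$. Otherwise $\tau_*=SR^\d$, and \eqref{eq:dilute} gives
\[
\int_{B_{b_*}\setminus B_{3\bar r}}f_{t_*}\,dx\le\frac{\omega_\d b_*^\d}{\tau_*}+\eps=\omega_\d AS^{\kappa'-1}+\eps\le\frac c2.
\]
Adding \eqref{eq:outside}, we get $m(3\bar r,t_*)<1-c/2$, which contradicts \eqref{eq:t0}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:confinement}}

Let $\eps$ and $\Lambda$ be as in Proposition~\ref{prop:one-scale}, and define $\gamma$ by $\Lambda^{-\gamma}=1-\eps$. Then $0<\gamma\le\frac12$.

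\step{Step 1: regular solutions.}
Consider a regular solution, with $\tail$ and $\M$ computed from its smooth data. Set
\[
\psi(r):=\sup_{0<u\le1}u^\gamma\min\{1,\tail(ur)/\eps\}\le\M(r)/\eps.
\]
The function $\psi$ is nonincreasing, equals one for small $r$, and satisfies $\psi(\Lambda r)\ge(1-\eps)\psi(r)$. Moreover, $\tail(r)\le\eps\psi(r)$ whenever $\psi(r)<1$. We show that $\rho_t(B_r^c)\le2\psi(r)$.

We may assume that $\psi(r)<1$. Let $k\ge0$ be the largest integer with $\psi(\Lambda^{-k}r)<1$. For $j\ge0$, put $r_j:=\Lambda^{j-k}r$ and $m_j:=\psi(r_j/\Lambda)$. Then
\[
m_0=1,\qquad m_{j+1}\ge(1-\eps)m_j\ge m_j/2,\qquad \tail(r_j)\le\eps m_j.
\]
We prove by induction that $\sup_t\rho_t(B_{r_j}^c)\le m_j$. This is trivial for $j=0$. If it holds up to the index $j$, then
\[
\int_{B_{r_j}}|y|\,d\rho_t\le r_0+\sum_{i=1}^jr_im_{i-1}\le2\sum_{i=0}^jr_im_i\le2r_jm_j\sum_{l\ge0}\Bigl(\frac2\Lambda\Bigr)^l\le4r_jm_j.
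\]
The same bound holds for $\mu$, because $\mu(B_{r_i}^c)\le\tail(r_i)\le m_i$. Thus the rescaling \eqref{eq:scaling} with parameters $(r_j,m_j)$ satisfies \eqref{eq:N}. Proposition~\ref{prop:one-scale} gives $\rho_t(B_{r_{j+1}}^c)\le(1-\eps)m_j\le m_{j+1}$, which closes the induction. For $j=k$ we obtain $\rho_t(B_r^c)\le\psi(r/\Lambda)\le2\psi(r)$.

\step{Step 2: passage to the limit.}
Now let $\rho$ be any solution, and let $\tail_n$ and $\M_n$ be computed from the data of $\rho^n$. By Jensen's inequality, $\tail_n(s)\le C\tail(s/2)$ for $s\ge2\delta_n$. Hence $\M_n(r)\le C\M(r/2)+(2\delta_n/r)^\gamma$. Since $\M(r/2)\le2^\gamma\M(r)$, Step~1 yields
\begin{equation}\label{eq:confinement-n}
\sup_{t\ge0}\rho^n_t(B_r^c)\le C\M(r)+C(\delta_n/r)^\gamma.
\end{equation}
The set $B_r^c$ is open, so \eqref{eq:confinement} follows from narrow convergence.

Finally, $\M(r)\le r^{-\gamma/2}+\tail(\sqrt r)$ for $r\ge1$, and this tends to zero under \eqref{eq:T}. If the data are supported in $B_R$, then $\tail$ vanishes on $[R,\infty)$, so $\M(r)\le(R/r)^\gamma$. \qed

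\section{Convergence and rates in dimensions at least three}\label{sec:convergence}

The dissipation sees the field only where there is mass, so it need not control the energy at a given time. We compensate by adding to the energy a cross term built from $\theta$. The resulting error involves only $\nu=\mu(1-\theta)$, and confinement forces $\nu$ to be small on average.

\subsection{A modified energy inequality}

Consider a regular solution, fix $s\ge0$, and let $\theta,\nu$ be as in Lemma~\ref{lem:theta}. Write $h:=\g\ast(\rho-\mu)$ and $F(t):=\mmd^2(\rho_t,\mu)$. Then
\[
\nabla h=-v,\qquad \partial_th(x)=\int\K(x-y)\cdot v(y)\rho(y)\,dy.
\]
For $\d\ge3$, the functions $h$, $\nabla h$, and $\partial_th$ are bounded, and $\theta$ is integrable. We may therefore test the first equation in \eqref{eq:theta} with $h$, which gives
\[
\frac{d}{dt}\int\theta h\,dx=2F+\int\nu h\,dx-\int\theta|v|^2\,dx-\int v\cdot(\K\ast\theta)\,\rho\,dx.
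\]
By \eqref{eq:theta-bounds} and \eqref{eq:dissipation}, $\int\theta|v|^2\le(t-s)\dissip=-(t-s)F'$. It follows that
\begin{equation}\label{eq:modified}
\frac{d}{dt}\Bigl((t-s)F-\int\theta h\,dx\Bigr)\le-F-\int\nu h\,dx+\dissip^{1/2}\|\K\ast\theta\|_{L^\infty}.
\end{equation}
With $\tau:=t-s$, the bounds \eqref{eq:theta-bounds} also give
\begin{equation}\label{eq:nu-mass}
\frac1\tau\int_s^t\|\nu_{t'}\|_{L^1}\,dt'=\frac1\tau\int\theta_t\,dx\le\min\Bigl\{1,\ \frac{\omega_\d r^\d}{\tau}+\rho_t(B_r^c)\Bigr\}\qquad(r>0).
\end{equation}
We will use the standard estimates
\begin{equation}\label{eq:potential}
\|\K\ast g\|_{L^\infty}\le C\|g\|_{L^1}^{1/\d}\|g\|_{L^\infty}^{1-1/\d}\quad(\d\ge2),\qquad
\|\g\ast g\|_{L^\infty}\le C\|g\|_{L^1}^{2/\d}\|g\|_{L^\infty}^{1-2/\d}\quad(\d\ge3).
\end{equation}

\begin{prop}\label{prop:energy}
Let $\d\ge3$. For a regular solution, $0\le s<t$, and $\tau=t-s$,
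\begin{equation}\label{eq:energy}
F(t)\le\frac1\tau\int_s^t\|\nu_{t'}\|_{\dot H^{-1}}^2\,dt'+C\tau^{\frac2\d-1}+C\tau^{\frac1\d-\frac12}F(s)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
On $[s,t]$ we have $0\le\theta\le1$ and $\|\theta\|_{L^1}\le\tau$. Hence \eqref{eq:potential} gives $\|\K\ast\theta\|_{L^\infty}\le C\tau^{1/\d}$ and $\|\theta\|_{\dot H^{-1}}^2\le C\tau^{1+2/\d}$. Since $\|\nabla h\|_{L^2}^2=2F$, Young's inequality yields
\[
-F-\int\nu h\,dx\le\frac12\|\nu\|_{\dot H^{-1}}^2,\qquad
\int\theta_th_t\,dx\le\frac\tau2F(t)+C\tau^{2/\d}.
\]
Also, $\int_s^t\dissip^{1/2}\le(\tau F(s))^{1/2}$ by \eqref{eq:dissipation}. Integrate \eqref{eq:modified} over $[s,t]$, insert these bounds, and divide by $\tau/2$.
\end{proof}

\subsection{From convergence in MMD to strong convergence}

\begin{lemma}\label{lem:strong}
Let $\d\ge2$ and $\mu\in L^\infty$. If a solution is tight and $\mmd(\rho_t,\mu)\to0$, then $\|\rho_t-\mu\|_{L^q}\to0$ for every $1\le q<\infty$.
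\end{lemma}

\begin{proof}
Let $\lambda>0$, let $\widetilde\mu$ be a mollification of $\mu$, and set $w:=\rho-\widetilde\mu-\lambda$. For $t\ge1$, the density is bounded by \eqref{eq:Linfty}. The velocity is then bounded, has bounded divergence, and has its gradient bounded in $L^2$. By \cite{DL89}, the equation can be renormalized and $t\mapsto\rho_t$ is continuous in $L^1$. Using \eqref{eq:logistic}, we obtain
\begin{align*}
\frac{d}{dt}\int w_+\,dx
&=\int_{\{w>0\}}\bigl((\widetilde\mu+\lambda)(\mu-\rho)-v\cdot\nabla\widetilde\mu\bigr)\,dx\\
&\le-\lambda\int w_+\,dx+(\|\mu\|_{L^\infty}+\lambda)\|\mu-\widetilde\mu\|_{L^1}+\|v_t\|_{L^2}\|\nabla\widetilde\mu\|_{L^2},
\end{align*}
because $\mu-\rho\le|\mu-\widetilde\mu|-w$. Since $\|v_t\|_{L^2}^2=2\mmd^2(\rho_t,\mu)\to0$,
\[
\limsup_{t\to\infty}\int w_+\,dx\le\bigl(1+\lambda^{-1}\|\mu\|_{L^\infty}\bigr)\|\mu-\widetilde\mu\|_{L^1}.
\]
Now $(\rho-\mu)_+\le w_++|\mu-\widetilde\mu|+\min\{\rho,\lambda\}$. Letting $\widetilde\mu\to\mu$ in $L^1$, we find, for every $r>0$,
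\[
\limsup_{t\to\infty}\int(\rho_t-\mu)_+\,dx\le\lambda\omega_\d r^\d+\sup_{t\ge0}\rho_t(B_r^c).
\]
Send $\lambda\to0$ and then $r\to\infty$. As the masses agree, this proves convergence in $L^1$. Interpolation with \eqref{eq:Linfty} gives the other exponents.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:convergence} and~\ref{thm:rate}}

In both proofs we apply Proposition~\ref{prop:energy} to $\rho^n$ with $s=\tau=t/2$. Write $F_n(t):=\mmd^2(\rho^n_t,\mu_n)$, and let $\nu^n$ be the corresponding function from Lemma~\ref{lem:theta}, so that $0\le\nu^n\le\mu_n$. Fatou's lemma in Fourier variables gives $\mmd^2(\rho_t,\mu)\le\liminf_nF_n(t)$. By \eqref{eq:nu-mass} and \eqref{eq:confinement-n},
\begin{equation}\label{eq:chi}
\limsup_{n\to\infty}\frac2t\int_{t/2}^t\|\nu^n_{t'}\|_{L^1}\,dt'\le C\chi(t),\qquad
\chi(t):=\inf_{r>0}\Bigl(\frac{r^\d}t+\M(r)\Bigr).
\end{equation}
By \eqref{eq:dissipation}, \eqref{eq:Linfty}, and \eqref{eq:potential},
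\begin{equation}\label{eq:initial-energy}
F_n(t/2)\le\min\bigl\{\mmd^2(\rho_0,\mu),\ C(\|\mu\|_{L^\infty}+t^{-1})^{1-2/\d}\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
In both cases, $\mu$ has finite energy, and \eqref{eq:initial-energy} bounds $F_n(t/2)$ by a constant $\bar F$ for all $n$ and all $t\ge1$. For $\lambda>0$, set
\[
J_\lambda(\mu):=\iint\bigl(\g(x-y)-\lambda\bigr)_+\,d\mu(x)\,d\mu(y)
=\|\mu\|_{\dot H^{-1}}^2-\iint\min\{\g(x-y),\lambda\}\,d\mu(x)\,d\mu(y).
\]
By dominated convergence, $J_\lambda(\mu)\to0$ as $\lambda\to\infty$. Mollification does not increase the $\dot H^{-1}$ norm, and $\min\{\g,\lambda\}$ is bounded and continuous. Hence $\limsup_nJ_\lambda(\mu_n)\le J_\lambda(\mu)$. Since $0\le\nu^n\le\mu_n$,
\[
\|\nu^n\|_{\dot H^{-1}}^2\le\lambda\|\nu^n\|_{L^1}+J_\lambda(\mu_n).
\]
Therefore \eqref{eq:energy} and \eqref{eq:chi} give, for $t\ge1$,
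\[
\mmd^2(\rho_t,\mu)\le C\lambda\chi(t)+J_\lambda(\mu)+Ct^{\frac2\d-1}+Ct^{\frac1\d-\frac12}\bar F^{1/2}.
\]
Under \eqref{eq:T}, $\M(r)\to0$ as $r\to\infty$, so $\chi(t)\to0$. Sending $t\to\infty$ and then $\lambda\to\infty$ proves that $\mmd(\rho_t,\mu)\to0$. Probability measures which converge in distributions to a probability measure converge narrowly. In case (a), Theorem~\ref{thm:confinement} and Lemma~\ref{lem:strong} give convergence in $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\alpha:=\beta/(\d+\beta)$, and note that $\alpha\le\frac17$. Since $\beta\le\gamma$, the hypothesis gives $\M(r)\le(R/r)^\beta$ for all $r>0$. Choosing $r=R(t/R^\d)^{1/(\d+\beta)}$ in \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:chi-rate}
\chi(t)\le2(R^\d/t)^\alpha.
\end{equation}
By \eqref{eq:potential}, $\|\g\ast\mu\|_{L^\infty}\le C\mathsf E$, whichever term attains the minimum defining $\mathsf E$. Hence
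\[
\|\nu^n\|_{\dot H^{-1}}^2\le\|\g\ast\mu_n\|_{L^\infty}\|\nu^n\|_{L^1}\le C\mathsf E\|\nu^n\|_{L^1}.
\]
In the limit $n\to\infty$, the first term on the right of \eqref{eq:energy} is thus at most $C\mathsf E(R^\d/t)^\alpha$. For $t\ge R^\d$, \eqref{eq:initial-energy} gives $F_n(t/2)\le C(R^{2-\d}+\mathsf E)$. The other two terms are then at most
\[
CR^{2-\d}(R^\d/t)^{1-\frac2\d}+C(R^{2-\d}+\mathsf E)(R^\d/t)^{\frac12-\frac1\d}.
\]
Both exponents are at least $\frac16>\alpha$, and \eqref{eq:rate} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We use the radial reduction of \cite[Sections~2 and~4]{CR26}. By uniqueness, the solution is radial. Its flow carries $\partial B_r$ to a sphere of some radius $r(t)$, outside which the source has mass $m$. As long as $r(t)\ge1$, Gauss's law gives $\frac{d}{dt}\omega_\d r(t)^\d=-m$. In the stated time interval we therefore have $r(t)^\d\ge r^\d/2$, so $r(t)\ge2$. It follows that $(\mu-\rho_t)(B_s)\ge m$ for $1\le s\le2$, and
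\[
\mmd^2(\rho_t,\mu)=\frac1{2\sigma_\d}\int_0^\infty\frac{|(\mu-\rho_t)(B_s)|^2}{s^{\d-1}}\,ds\ge\frac{m^2}{2\sigma_\d}\int_1^2s^{1-\d}\,ds.
\]
This is the claimed bound. \qed

\section{Planar convergence in the Coulomb topology}\label{sec:plane}

We use the planar theorem of \cite[Section~6]{CR26}: if $\d=2$, $\mu$ is bounded, and the energy is finite at some positive time, then $\rho_t\to\mu$ narrowly and in the inhomogeneous space $H^{-1}(\R^2)$. What remains is to control the low frequencies, and confinement does this.

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(i)}]
By \eqref{eq:Linfty} and uniqueness, we may restart the flow at time $s$. We thus assume that $\rho_0$ is bounded and $v_0\in L^2$. Write $\|\phi\|_*^2:=\int_1^\infty\phi(r)^2\,dr/r$. If $0\le\phi\le2$, then
\begin{equation}\label{eq:dilation}
\|\phi(u\,\cdot)\|_*\le\|\phi\|_*+2|\log u|^{1/2}\qquad(u>0).
\end{equation}
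Gauss's law and the Cauchy--Schwarz inequality give
\[
|(\rho_0-\mu)(B_r^c)|^2\le2\pi r\int_{\partial B_r}|v_0|^2\,dS.
\]
Together with the hypothesis on $\mu$, this shows that $\phi_0:=\min\{1,\tail\}$ satisfies $\|\phi_0\|_*<\infty$. Since
\[
\M(r)\le\sum_{l\ge0}2^{-l\gamma}\phi_0(2^{-l-1}r),
\]
\eqref{eq:dilation} gives $\|\M\|_*<\infty$. By Theorem~\ref{thm:confinement}, the function $\phi_1(r):=\sup_t(\rho_t+\mu)(B_r^c)$ is at most $C\M(r)$. By \eqref{eq:dilation} and Minkowski's inequality, $\phi_2(r):=\int_0^2\phi_1(ur)\,du$ also satisfies $\|\phi_2\|_*<\infty$.

Because $\rho_t-\mu$ has mass zero,
\[
|\widehat\rho_t(\xi)-\widehat\mu(\xi)|\le\int\min\{2,|\xi||y|\}\,d(\rho_t+\mu)(y)\le\phi_2(1/|\xi|).
\]
Moreover, $\int_{|\xi|\le1}\phi_2(1/|\xi|)^2|\xi|^{-2}\,d\xi=2\pi\|\phi_2\|_*^2<\infty$. Narrow convergence gives $\widehat\rho_t\to\widehat\mu$ pointwise, so by dominated convergence
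\[
\int_{|\xi|\le1}\frac{|\widehat\rho_t(\xi)-\widehat\mu(\xi)|^2}{|\xi|^2}\,d\xi\longrightarrow0.
\]
The integral over $|\xi|>1$ is at most $C\|\rho_t-\mu\|_{H^{-1}}^2$, which also tends to zero. Thus $\mmd(\rho_t,\mu)\to0$, and Lemma~\ref{lem:strong} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(ii)}]
Here constants may depend on the data. By \eqref{eq:confinement-n}, the logarithmic moments of $\rho^n_t+\mu_n$ are bounded uniformly in $n$ and $t$. By \eqref{eq:Linfty}, so are their $L^\infty$ norms for $t\ge1$. We have
\[
\Bigl|\log\frac{|x-y|}{1+|x|}\Bigr|\le\log(2+2|y|)+\log_+\frac1{|x-y|}.
\]
Since $\rho^n_t-\mu_n$ has mass zero, it follows that $\|\g\ast(\rho^n_t-\mu_n)\|_{L^\infty}\le H$ for some constant $H$ and all $t\ge1$. In particular, $F_n(t)\le H$, and the derivation of \eqref{eq:modified} is valid for $s\ge1$.

Let $t\ge2$ and $s=\tau=t/2$, and let $V:=\int\theta_t\,dx$ for the solution $\rho^n$. By \eqref{eq:theta-bounds}, the mass of $\theta$ is nondecreasing. Hence \eqref{eq:potential} gives $\|\K\ast\theta\|_{L^\infty}\le CV^{1/2}$ on $[s,t]$. Integrating \eqref{eq:modified} and using \eqref{eq:theta-bounds} again, we obtain
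\[
\tau F_n(t)\le2HV+C(H\tau V)^{1/2}.
\]
As $V\le\tau$, this yields $F_n(t)\le C(V/\tau)^{1/2}$. Since $\M(r)=O(r^{-\beta})$, the computations \eqref{eq:nu-mass}, \eqref{eq:chi}, and \eqref{eq:chi-rate} give $\limsup_nV/\tau\le Ct^{-\beta/(2+\beta)}$. Lower semicontinuity of the energy finishes the proof.
\end{proof}

\section{Open problems and future directions}\label{sec:open}

\noindent\textbf{Irregular heavy tails.}\quad
Does every solution converge when the target is bounded but violates \eqref{eq:T}? The higher integrability in \eqref{eq:tail} enters only through Lemma~\ref{lem:apriori}. It prevents remote pieces of the target, of very small mass, from producing fields stronger than that of the total missing charge. We do not know whether such pieces can carry mass to infinity.

\medskip\noindent\textbf{The optimal exponents.}\quad
What is the best $\gamma$ in Theorem~\ref{thm:confinement}, and what is the best rate for compactly supported bounded data? Theorem~\ref{thm:rate} and Proposition~\ref{prop:lower} show that the worst-case rate lies between two powers of $t$. For applications, the dependence of the exponent on the dimension is of particular interest. It is also not known whether the support of such a solution stays bounded.

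\medskip\noindent\textbf{Targets of infinite energy.}\quad
Estimate \eqref{eq:confinement-n} is uniform over the mollifications of any compactly supported target, including an empirical measure. For these targets, escape to infinity is therefore excluded. Our proof of convergence, however, uses the energy through Proposition~\ref{prop:energy}. It remains to decide whether the regularized flows converge, in a weak metric, at a rate independent of the mollification scale.

\end{document}
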